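\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
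\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}

\title[The radical of the homotopy Lie algebra of a Koszul algebra]
{The radical of the homotopy Lie algebra of a Koszul algebra, and Tor-independent tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the radical of the homotopy Lie algebra of a commutative Koszul algebra is concentrated in degrees one and two, in every characteristic other than two. For Koszul algebras this answers questions of Jacobsson and of Avramov and Halperin. As a consequence, in residue characteristic zero, we determine the Poincar\'e series of a Tor-independent tensor product $S_1\otimes_RS_2$ that is Koszul, and its homotopy Lie algebra up to a central ideal in degree two, with no hypothesis on $R$ or on the two maps. We also prove a converse: the Tor-independent factorizations of a Koszul algebra $S$ correspond bijectively to the product decompositions of $\pi^{\geqslant2}(S)$. Further applications are a unique factorization theorem for Koszul algebras and the additivity of higher deviations along flat maps with Koszul closed fiber.
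\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring, and let $S_1=R/I_1$ and $S_2=R/I_2$ be Tor-independent, meaning that $\Tor^R_i(S_1,S_2)=0$ for $i>0$. Set $S=S_1\otimes_RS_2$. Following Avramov \cite{small} and Jorgensen and Moore \cite{JM}, the paper \cite{FGJPP} of Ferraro, Gheibi, Jorgensen, Packauskas and Pollitz compares the homotopy Lie algebra $\pi(S)$ with the pullback $\pi(S_1)\times_{\pi(R)}\pi(S_2)$. Its Question 5.3 asks whether the formula
\[
\Po^S_k(t)=\Po^{S_1}_k(t)\,\Po^{S_2}_k(t)\,/\,\Po^R_k(t)
\]
for Poincar\'e series survives, for instance in characteristic zero, when neither map $R\to S_i$ is almost small. One may also ask for a converse: does a splitting of the Lie algebra come from a factorization of the ring?

Both problems lead to abelian ideals of $\pi(S)$ in degrees larger than two. The existence of such ideals is an older problem, raised by Jacobsson \cite{Jacobsson} for the centre and by Avramov and Halperin \cite{AH86} for the radical, that is, the sum of the solvable ideals. Our main result rules them out for Koszul rings. A local ring is called Koszul if its associated graded ring is a Koszul algebra.

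\begin{introthm}\label{thm1}
Let $S$ be a commutative Koszul algebra, or a Koszul local ring, with residue field of characteristic different from two. The radical of $\pi(S)$, and in particular its centre, is contained in $\pi^1(S)\oplus\pi^2(S)$.
\end{introthm}

The closest earlier results are the following. F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT} proved that the radical is finite dimensional. Jacobsson \cite{Jacobsson} bounded the degrees of the centre for rings built from regular ones by Golod homomorphisms. For Koszul algebras, L\"ofwall \cite{Lofwall94} showed that central elements of degree two come from embedded deformations. In the skew-commutative setting, Blumer \cite[Theorem B]{Blumer} showed that the centre of a Koszul Lie algebra of cohomological dimension $n$ lies in odd degrees less than $n/2+1$; Proposition \ref{p:lie} replaces this by degree one.

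The proof of Theorem \ref{thm1} runs as follows. A central element of degree at least three produces a DG algebra whose homology is a polynomial ring $S[e]$, where $e$ is a \emph{decomposable} cycle of positive degree. We show that such a cycle either is nilpotent or has an odd power that is a square in homology, and the grading of $S[e]$ permits neither.

The first consequence answers the question from \cite{FGJPP} when $S$ is Koszul. Nothing is assumed about $R$, $S_1$ or $S_2$ beyond Tor-independence.

\begin{introthm}\label{thm2}
Assume that $k$ has characteristic zero and that $S=S_1\otimes_RS_2$ is Koszul. Set $c=\dim_k\bigl((I_1+\m^2)\cap(I_2+\m^2)\bigr)/\m^2$. The natural map
\[
\pi(S)\longrightarrow\pi(S_1)\times_{\pi(R)}\pi(S_2)
\]
is surjective, its kernel is a central subspace of $\pi^2(S)$ of dimension $c$, and
\[
\Po^S_k(t)=\frac{\Po^{S_1}_k(t)\cdot\Po^{S_2}_k(t)}{(1-t)^c\cdot\Po^R_k(t)}\,.
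\]
\end{introthm}

The number $c$ is zero in the standard graded case. It can be positive for local rings, so the main statements of \cite{FGJPP} need a correction; see Example \ref{ex:tangent} and Remark \ref{r:source}. The second consequence is the converse.

\begin{introthm}\label{thm3}
Let $S=Q/I$ be a Koszul algebra, minimally presented as a quotient of a polynomial ring $Q$ over a field of characteristic different from two. The decompositions of $\pi^{\geqslant2}(S)$ as a product of ideals correspond bijectively to the decompositions of $I$ as a sum of Tor-independent homogeneous ideals.
\end{introthm}

Theorem \ref{thm2} extends to rings obtained from Koszul rings by Golod homomorphisms. We do not settle the formula for arbitrary $S$, which contains the old problem of the additivity of deviations along flat maps; see Question \ref{question}. We also do not treat characteristic two.

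Section \ref{s:prelim} collects the facts we need on Lie algebra cohomology and Koszul duality. Section \ref{s:roots} constructs square roots in homology, and Section \ref{s:radical} uses them to prove Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{s:tor}. Section \ref{s:app} contains Theorem \ref{thm3}, unique factorization, and the application to flat maps.

\section{Cochain algebras and Koszul duality}\label{s:prelim}

Throughout, $k$ is a field of characteristic different from two, DG algebras are graded commutative, and $(-)^\vee$ is the $k$-dual.

\begin{chunk}\label{c:lie}
Lie algebras $L=\bigoplus_{i\geqslant1}L^i$ are graded in the sense of \cite[10.1.2]{IFR}, with each $L^i$ finite dimensional. Ideals and subalgebras are graded. For $\tau$ odd we write $\tau^2=\frac12[\tau,\tau]$. Let $\cd L$ be the projective dimension of $k$ over the enveloping algebra $\U L$. By the Poincar\'e--Birkhoff--Witt theorem, $\U L$ is free over $\U L'$ for each subalgebra $L'$, so $\cd L'\leqslant\cd L$.

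For a local ring $S$ with residue field $k$ one has $\U\pi(S)=\Ext_S(k,k)$. The deviations $\ve_i(S)=\dim_k\pi^i(S)$ and the Poincar\'e series determine each other through
\begin{equation}\label{e:dev}
\Po^S_k(t)=\prod_{i\geqslant1}\frac{(1+t^{2i-1})^{\ve_{2i-1}(S)}}{(1-t^{2i})^{\ve_{2i}(S)}}\,;
\end{equation}
see \cite[Sections 7.1 and 10.2]{IFR}.
\end{chunk}

The next observation is standard; compare \cite{Bogvad}.

\begin{lemma}\label{l:cd}
Suppose $\cd\g=d<\infty$. Then $\tau^2\neq0$ for each nonzero homogeneous $\tau\in\g$ of odd degree, and every abelian subalgebra of $\g$ has dimension at most $d$.
\end{lemma}

\begin{proof}
If $\tau^2=0$, then $k\tau$ is a subalgebra with enveloping algebra $k[\tau]/(\tau^2)$, so $\cd(k\tau)=\infty$, contradicting \ref{c:lie}. Hence an abelian subalgebra $\fa$ lies in even degrees. Then $\U\fa$ is a polynomial ring, and $\dim_k\fa=\cd\fa\leqslant d$.
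\end{proof}

\begin{chunk}\label{c:cochains}
The Chevalley--Eilenberg cochain algebra of $L$ is $\C(L)=k[X]$, where $X=\bigsqcup_{i\geqslant0}X_i$ and $X_i$ is a basis of $(L^{i+1})^\vee$. We give the variables in $X_i$ homological \emph{degree} $i$ and \emph{weight} $i+1$. They are polynomial for $i$ even and exterior for $i$ odd. The differential $\del$ is quadratic and dual to the bracket; it lowers degree by one and preserves weight. In degree $i$ and weight $j$ one has
\begin{equation}\label{e:CE}
\hh_i(\C(L))_j\cong\Ext^{j-i}_{\U L}(k,k)_j\,;
\end{equation}
see \cite{May} or \cite{FHJLT}. We use three properties that are immediate from the definition.
\begin{enumerate}
\item If $\fa$ is an ideal, then $\C(L/\fa)$ is the DG subalgebra of $\C(L)$ generated by the functionals vanishing on $\fa$.
\item With $Q=k[X_0]$ one has $\C(L^{\geqslant2})=k\otimes_Q\C(L)$.
\item Let $\tau$ be a finite sum of elements of odd degree. Evaluate the even variables at $\tau$ and set the odd variables to zero. For each odd variable $x$ this sends $\del x$ to $\pm\langle x,\tau^2\rangle$, with a sign that does not depend on $\tau$.
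\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:koszul}
Let $S=Q/I$ be a Koszul algebra, where $Q$ is a standard graded polynomial ring and $I\subseteq(Q_+)^2$. Set $L=\pi(S)$. Then $\U L$ is the quadratic dual of $S$. It is again Koszul, and its Ext algebra is $S$; see \cite{Lofwall86,PP}. In particular, $L$ is generated by $L^1=(Q_1)^\vee$, and $L^2$ is dual to the space of quadrics in $I$. By \eqref{e:CE},
\begin{equation}\label{e:model}
\hh(\C(L))=\hh_0(\C(L))=S\,,
\end{equation}
so $\C(L)$ is the minimal model of $S$ over $Q$. Consequently $\hh(\C(L^{\geqslant2}))=\Tor^Q(k,S)$ is finite dimensional, and
\begin{equation}\label{e:cd}
\cd L^{\geqslant2}<\infty\,.
\end{equation}

Conversely, suppose $L'$ is a Lie algebra with $\hh_i(\C(L'))=0$ for $i>0$. Then $\U L'$ is Koszul by \eqref{e:CE}. Hence so is its dual $\hh_0(\C(L'))$, and the homotopy Lie algebra of this ring is $L'$.
\end{chunk}

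\begin{chunk}\label{c:local}
Let $S$ be a Koszul local ring. The subalgebra of $\Ext_S(k,k)$ generated in degree one is the quadratic dual of $\gr S$, by \cite{Lofwall86}. The rings $S$ and $\gr S$ have the same Poincar\'e series, see \cite{HI}, so this subalgebra is all of $\Ext_S(k,k)$. Thus $\pi(S)$ is the Lie subalgebra generated by the elements of degree one, and $\pi(S)\cong\pi(\gr S)$.
\end{chunk}

\section{Square roots in homology}\label{s:roots}

\begin{notation}\label{n:B}
In this section $k$ is algebraically closed. Let $B=k[Y]$ be a DG algebra that is free as a graded commutative algebra on a \emph{finite} set $Y$. Each variable has a nonnegative degree and a positive weight, and $\del$ preserves weight. Homogeneous means homogeneous for both gradings. Set
\[
J=(Y_{\mathrm{odd}},\,\del Y_{\mathrm{odd}})\,.
\]
The differential of an even variable has odd degree, so it lies in $(Y_{\mathrm{odd}})$. Hence $\del B\subseteq J$. The quotient $B/J$ is a finitely generated commutative $k$-algebra. A \emph{point} of $B$ is a homomorphism of $k$-algebras $B/J\to k$.
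\end{notation}

The first lemma adapts a classical argument for Koszul complexes; see \cite[Chapter IV]{Serre}.

\begin{lemma}\label{l:acyclic}
For $N\gg0$ the map $B\to B/J^N$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Each $J^n$ is a DG ideal, so $G=\bigoplus_nJ^n/J^{n+1}$ is a DG algebra. It is generated over $B/J$ by the classes in $J/J^2$ of the elements $y$ and $\del y$ with $y\in Y_{\mathrm{odd}}$. The former are odd and have square zero. Therefore $G$ is a finite module over the noetherian ring $\Gamma=(B/J)[z_y:y\in Y_{\mathrm{odd}}]$, where $z_y$ acts by the class of $\del y$.

The differential of $G$ is $\Gamma$-linear, so $\hh(G)$ is finite over $\Gamma$. Each $z_y$ acts by a boundary, so $\hh(G)$ is finite over $B/J$. It follows that $\hh(J^n/J^{n+1})=0$ for all $n\geqslant N$, once $N$ is large. The $J$-adic filtration is finite in each weight, and hence $\hh(J^N)=0$.
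\end{proof}

\begin{proposition}\label{p:roots}
Let $e\in B$ be a homogeneous cycle of even degree.
\begin{enumerate}
\item If $e$ vanishes at every point of $B$, then its class in $\hh(B)$ is nilpotent.
\item Let $a\geqslant1$ and let $p\in B$ be homogeneous of even degree, with $p^2$ and $e^a$ of the same degree and weight. Suppose $p^2-e^a$ vanishes at every point at which $e$ does not vanish. Then $\hh(B)[e^{-1}]$ contains an element $u$, of the same degree and weight as $p$, such that $u^2=e^a$.
\end{enumerate}
\end{proposition}

In (2) the element $p$ is not assumed to be a cycle.

\begin{proof}
Choose $N$ as in Lemma \ref{l:acyclic} and set $D=(B/J^N)[e^{-1}]$. This is a DG algebra with $\hh(D)=\hh(B)[e^{-1}]$, and the ideal $JD$ is nilpotent. By the Nullstellensatz, an element of $D$ that vanishes at all points with $e\ne0$ is nilpotent. In case (1) this applies to the identity element, so $D=0$.

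In case (2) it applies to $q=p^2e^{-a}-1$, which has degree and weight zero. The numbers $\binom{-1/2}{j}$ lie in $\mathbb Z[\frac12]$, so we may form the finite sum
\[
u=p\sum_{j\geqslant0}\binom{-1/2}{j}q^j\in D\,.
\]
It satisfies $u^2=p^2(1+q)^{-1}=e^a$. Applying $\del$ gives $2u\,\del u=0$. Since $2u$ is a unit, $u$ is a cycle.
\end{proof}

\begin{remark}
Part (1) is a homological form of the criterion underlying Halperin's finiteness theorem \cite{Halperin}. Part (2) is Hensel's lemma carried out on chains. It is in the spirit of Mathew's work on residue fields of rational $\mathbf E_\infty$-rings \cite{Mathew}.
\end{remark}

\section{The radical}\label{s:radical}

In Theorems \ref{t:centre} and \ref{t:radical}, $S=Q/I$ is a Koszul algebra as in \ref{c:koszul}. We write $Q=k[x_1,\dots,x_r]$, $L=\pi(S)$ and $\g=L^{\geqslant2}$.

\begin{theorem}\label{t:centre}
The centre of $L$ is contained in $L^1\oplus L^2$.
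\end{theorem}

\begin{proof}
Extension of scalars preserves the Koszul property and commutes with quadratic duality, so we may assume $k$ is algebraically closed. Suppose $\zeta\in L^w$ is nonzero and central, with $w\geqslant3$. If $w$ were odd, then $\zeta^2=0$, which is excluded by \eqref{e:cd} and Lemma \ref{l:cd}. So $w$ is even and $w\geqslant4$.

\smallskip
\emph{Step 1: a polynomial class.}
Write $\C(L)=k[X]$, choosing $X_{w-1}$ so that one variable $\xi$ has $\langle\xi,\zeta\rangle=1$ and the others vanish on $\zeta$. As $k\zeta$ is an ideal,
\[
A=k[X\smallsetminus\{\xi\}]=\C(L/k\zeta)
\]
is a DG subalgebra, and $\C(L)=A\oplus A\xi$. The element $e=\del\xi$ is a cycle in $A$ of degree $w-2>0$ and weight $w$. The inclusion $A\subseteq\C(L)$ gives exact sequences
\[
\hh_{i+1}(\C(L))\to\hh_{i-w+2}(A)\xrightarrow{\ \pm e\ }\hh_i(A)\to\hh_i(\C(L))\,.
\]
By \eqref{e:model} the middle map is bijective for all $i\geqslant1$. Moreover $\hh_0(A)=S$, because $A$ contains $X_0$ and $X_1$. Therefore $\hh(A)$ is the polynomial ring $S[e]$.

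\smallskip
\emph{Step 2: making the $x_i$ nilpotent.}
For a homogeneous element $b$ put
\[
\lambda(b)=(w-2)\cdot\operatorname{weight}(b)-w\cdot\operatorname{degree}(b)\,.
\]
Then $\lambda(e)=0$ and $\lambda(x_i)=w-2>0$. So $\hh(A)$ is zero where $\lambda<0$, and its part with $\lambda=0$ is $k[e]$.

Let $A'=A[\eta_1,\dots,\eta_r]$, where $\eta_i$ has degree one, weight three, and $\del\eta_i=x_i^3$. Both $\lambda(x_i^3)$ and $\lambda(\eta_i)=2w-6$ are positive. Adjoin the $\eta_i$ one at a time. The long exact sequence at each step shows that the homology does not change where $\lambda\leqslant0$. Thus $e$ is not nilpotent in $\hh(A')$, and
\begin{equation}\label{e:slope}
\text{the part of }\hh(A')[e^{-1}]\text{ with }\lambda=0\text{ is }k[e,e^{-1}]\,.
\end{equation}

Let $B\subseteq A'$ be generated by the $\eta_i$ and the variables of $A$ of weight at most $w$. It is a DG subalgebra of the kind described in \ref{n:B}, and it contains $e$.

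\smallskip
\emph{Step 3: the points of $B$.}
A point of $B$ kills $\del\eta_i=x_i^3$, and so kills each $x_i$. It is therefore evaluation at a sum $\tau=\tau_3+\tau_5+\dots+\tau_{w-1}$ with $\tau_j\in L^j$. By \ref{c:cochains}(3),
\begin{equation}\label{e:point}
\langle x,\tau^2\rangle=0\quad\text{for each odd variable $x\in X\smallsetminus\{\xi\}$ of weight at most $w$,}
\end{equation}
and the value of $e$ at this point is $\pm\langle\xi,\tau^2\rangle$.

Since $e$ is not nilpotent in $\hh(B)$, Proposition \ref{p:roots}(1) provides a point at which $e\neq0$. Consider any such point $\tau$, and let $\tau_m$ be its lowest nonzero component. By Lemma \ref{l:cd} one has $\tau_m^2\ne0$, so this is the lowest component of $\tau^2$. The inequality $2m<w$ would contradict \eqref{e:point}, and $2m>w$ would force $e$ to vanish at $\tau$. Hence
\[
w=2m\,,\qquad m\text{ is odd}\,,\qquad\tau_m^2\in k\zeta\,,
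\]
the last assertion again by \eqref{e:point}. The value of $e$ at $\tau$ is $e_0(\tau_m)$, where $e_0$ is the quadratic form $v\mapsto\pm\langle\xi,v^2\rangle$ on $L^m$.

\smallskip
\emph{Step 4: a square root.}
The set $V=\{v\in L^m:v^2\in k\zeta\}$ is a closed cone. By Lemma \ref{l:cd}, the form $e_0$ vanishes on $V$ only at the origin. A projective variety that misses a hypersurface is finite. So $V$ is a union of distinct lines $kv_1,\dots,kv_n$, and we may arrange $e_0(v_i)=1$.

Choose a large \emph{odd} integer $a$ and a form $p\in k[X_{m-1}]$ of polynomial degree $a$ with $p(v_i)=1$ for all $i$. For $s\in k$ one has
\[
p(sv_i)^2=s^{2a}=e_0(sv_i)^a\,.
\]
By Step 3, the element $p^2-e^a$ vanishes at each point of $B$ at which $e\ne0$. The degree of $p$ is $a(m-1)$, which is even, and its weight is $am$. These are half the degree and half the weight of $e^a$.

Proposition \ref{p:roots}(2) now gives a square root of $e^a$ in $\hh(B)[e^{-1}]$. Its image $u$ in the nonzero ring $\hh(A')[e^{-1}]$ is a unit of degree $a(m-1)$ with $\lambda(u)=0$. By \eqref{e:slope}, this degree is a multiple of the degree $2(m-1)$ of $e$. That is impossible, since $a$ is odd.
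\end{proof}

Together with \ref{c:local}, the next result proves Theorem \ref{thm1}.

\begin{theorem}\label{t:radical}
Every solvable ideal of $\g$ is contained in $L^2$ and is central in $L$. Every solvable ideal of $L$ is contained in $L^1\oplus L^2$.
\end{theorem}

\begin{proof}
The centre $Z$ of $\g$ is an ideal of $L$, and it is finite dimensional by Lemma \ref{l:cd}. Its component of highest degree is therefore central in $L$, so $Z\subseteq L^2$ by Theorem \ref{t:centre}. Then $[L,Z]\subseteq Z^{\geqslant3}=0$.

An abelian ideal $\fa$ of $\g$ is finite dimensional as well, so its component of highest degree lies in $Z$. Hence $\fa\subseteq L^2$, and so $\fa\subseteq Z$.

Let $\fr$ be a solvable ideal of $\g$. If $[\fr,\fr]\neq0$, then the last nonzero term of the derived series of $\fr$ is an abelian ideal of $\g$ inside $L^{\geqslant4}$, which was just excluded. Thus $\fr$ is abelian and lies in $Z$. For the last assertion, intersect the given ideal with $\g$.
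\end{proof}

In the next section, and for flat maps, we need only the following property of a local ring $S$:
\begin{equation}\label{star}
\text{every abelian ideal of }\pi^{\geqslant2}(S)\text{ is contained in }\pi^2(S)\,.\tag{$*$}
\end{equation}
For a Golod homomorphism $T\to S$ with nonzero kernel in $\m_T^2$, the map $\pi(S)\to\pi(T)$ is surjective, and its kernel is a free Lie algebra whose lowest nonzero degree is two; see \cite{Golod}.

\begin{corollary}\label{c:star}
Koszul local rings satisfy \eqref{star}. If $T\to S$ is a Golod homomorphism as above and $T$ satisfies \eqref{star}, then so does $S$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{t:radical} and \ref{c:local}. For the second, let $\ff$ be the kernel of $\pi(S)\to\pi(T)$ and let $\fa$ be an abelian ideal of $\pi^{\geqslant2}(S)$. The image of $\fa$ in $\pi^{\geqslant 2}(T)$ is an abelian ideal, so $\fa^{\geqslant3}\subseteq\ff$. As $\cd\ff\leqslant1$, Lemma \ref{l:cd} gives $\dim_k\fa^{\geqslant3}\leqslant1$, and hence $\fa^{\geqslant3}$ is central in $\ff$. If it were nonzero, it would span a two-dimensional abelian subalgebra together with a nonzero element of $\ff^2$. This contradicts the same lemma.
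\end{proof}

For ordinary Lie algebras the idea of Step 1 is already enough.

\begin{proposition}\label{p:lie}
Let $\cL=\bigoplus_{i\geqslant1}\cL_i$ be an ordinary graded Lie algebra whose enveloping algebra is Koszul. The centre of $\cL$ is contained in $\cL_1$.
\end{proposition}

\begin{proof}
Suppose $0\neq\zeta\in\cL_w$ is central, with $w\geqslant2$. As before, the exterior cochain algebra of $\cL$ has the form $A\oplus A\xi$, where $A$ is the cochain algebra of $\cL/k\zeta$. Set $e=\del\xi$. The cohomology of $\cL$ is generated by $(\cL_1)^\vee$, so $\hh(A)$ maps onto it. By the long exact sequence, multiplication by $e$ is injective on $\hh(A)$. But $e$ lies in the augmentation ideal of the exterior algebra on the finite dimensional space $(\cL_{<w})^\vee$, so it is nilpotent. This is a contradiction.
\end{proof}

\section{Tor-independent quotients}\label{s:tor}

\begin{notation}\label{n:square}
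In this section $(R,\m,k)$ is a local ring and $k$ has characteristic zero. The rings $S_i=R/I_i$, with $I_i\subseteq\m$, are Tor-independent over $R$, and $S=S_1\otimes_RS_2$. We set
\[
c=\dim_k\bigl((I_1+\m^2)\cap(I_2+\m^2)\bigr)/\m^2\,.
\]
Completion affects neither these hypotheses nor $c$ nor the homotopy Lie algebras, so we assume $R$ is a quotient of $P=k[[x_1,\dots,x_r]]$.
\end{notation}

\begin{chunk}\label{c:tangent}
Let $T$ be a local quotient of $P$, and let $A=P[Y]\to T$ be a semifree resolution with finitely many variables in each degree. Let $\m_A$ be the maximal ideal of $A$ and set $E^{n+1}(A)=((\m_A/\m_A^2)_n)^\vee$. The linear part of $\del$ makes $E(A)$ a complex, and the quadratic part gives it a bracket satisfying the Leibniz rule. There is an isomorphism
\[
\hh(E(A))\cong\pi(T)
\]
that preserves brackets and is natural for morphisms of resolutions. For minimal models this is Avramov's description of $\pi(T)$; see \cite{Asterisque,AH87}. In characteristic zero any other resolution differs from a minimal one by contractible pairs of variables, as in \cite[Section 14]{FHT}.
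\end{chunk}

The following is the Mayer--Vietoris sequence familiar from rational homotopy theory.

\begin{lemma}\label{l:MV}
There is an exact sequence
\[
\cdots\to\pi^n(S)\to\pi^n(S_1)\oplus\pi^n(S_2)\to\pi^n(R)\xrightarrow{\ \delta^n\ }\pi^{n+1}(S)\to\cdots
\]
beginning with $0\to\pi^1(S)$. The image of $\delta$ is an abelian ideal of $\pi(S)$, and $\delta^1$ has rank $c$.
\end{lemma}

\begin{proof}
Choose a resolution $A_0=P[W]$ of $R$ and extend it to resolutions $A_i=A_0[Y^{(i)}]$ of $S_i$. Then $A_1\otimes_{A_0}R$ is a free resolution of $S_1$ over $R$. By Tor-independence, $A=A_1\otimes_{A_0}A_2$ is a resolution of $S$. Restriction of functionals gives surjections $E(A_i)\to E(A_0)$ and an identification
\[
E(A)=E(A_1)\times_{E(A_0)}E(A_2)\,,
\]
in which differentials and brackets are computed componentwise. The exact sequence follows.

The image of $\delta$ is the kernel of $\pi(S)\to\pi(S_1)\times\pi(S_2)$, so it is an ideal. Let $\alpha\in E(A_0)$ be a cocycle, with lifts $\alpha_i\in E(A_i)$. The class $\delta[\alpha]$ is represented both by $(\del\alpha_1,0)$ and by $(0,-\del\alpha_2)$. An element of the first form has zero bracket with any element of the second form, so the ideal is abelian.

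Finally, the cokernel of $\pi^1(S_1)\oplus\pi^1(S_2)\to\pi^1(R)$ is dual to the intersection of the subspaces $(I_i+\m^2)/\m^2$ of $\m/\m^2$. So $\delta^1$ has rank $c$.
\end{proof}

By Corollary \ref{c:star}, the next statement contains Theorem \ref{thm2}.

\begin{theorem}\label{t:formula}
Adopt Notation \ref{n:square} and assume $S$ satisfies \eqref{star}. Then $\delta^n=0$ for $n\geqslant2$. The map $\pi(S)\to\pi(S_1)\times_{\pi(R)}\pi(S_2)$ is surjective, its kernel is a central subspace of $\pi^2(S)$ of dimension $c$, and
\[
\Po^S_k(t)=\frac{\Po^{S_1}_k(t)\cdot\Po^{S_2}_k(t)}{(1-t)^c\cdot\Po^R_k(t)}\,.
\]
\end{theorem}

\begin{proof}
The image of $\delta$ is an abelian ideal of $\pi^{\geqslant2}(S)$, so it lies in $\pi^2(S)$. Being an ideal of $\pi(S)$ concentrated in one degree, it is central. Lemma \ref{l:MV} now gives the assertions on Lie algebras, together with the equalities
\[
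\ve_n(S)-\ve_n(S_1)-\ve_n(S_2)+\ve_n(R)=
\begin{cases}c&\text{for }n=1,2\,,\\0&\text{for }n\geqslant3\,.\end{cases}
\]
Substitute these into \eqref{e:dev} and use $(1+t)/(1-t^2)=1/(1-t)$.
\end{proof}

Tor-independence gives $I_1\cap I_2=I_1I_2\subseteq\m^2$. For homogeneous ideals in a standard graded ring this forces $c=0$, but in general it does not.

\begin{example}\label{ex:tangent}
Let $R=k[[x,y]]$, $I_1=(y)$ and $I_2=(y-x^2)$. The quotients are regular and Tor-independent, $S=k[x]/(x^2)$ is Koszul, and $c=1$. Here $\pi^2(S)\neq0$, while $\pi^2(S_1)=\pi^2(S_2)=0$.
\end{example}

\begin{remark}\label{r:source}
Example \ref{ex:tangent} satisfies the hypotheses of Theorems 1 and 2 of \cite{FGJPP} but not their conclusions. Those statements thus require the assumption $c=0$.

By Lemma \ref{l:MV}, the pullback description and the uncorrected formula for Poincar\'e series are each equivalent to $\delta=0$. So Theorem \ref{t:formula} might appear to follow, when $c=0$, from the characteristic zero case of \cite[Theorem 4.5]{FGJPP}. However, the proof given there takes a tensor product of two algebras over a model of $R$, and neither algebra need be flat over that model. The product therefore need not resolve $S$. We do not use that result.
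\end{remark}

\section{Applications}\label{s:app}

We return to a field $k$ of characteristic different from two, and let $Q$ be a standard graded polynomial ring over $k$. Homogeneous ideals $I_1,\dots,I_s$ of $Q$ are \emph{Tor-independent} if the tensor product over $Q$ of free resolutions of the $Q/I_i$ has homology only in degree zero. We begin with the usual reduction to the diagonal.

\begin{lemma}\label{l:diagonal}
Let $M_1,\dots,M_s$ be complexes of finite graded free $Q$-modules, zero in negative degrees and with $\hh_0(M_i)\ne0$. If $M_1\otimes_Q\dots\otimes_QM_s$ has homology only in degree zero, then so does each $M_i$.
\end{lemma}

\begin{proof}
Set $M=M_1\otimes_k\dots\otimes_kM_s$. The tensor product over $Q$ is quasi-isomorphic to the Koszul complex of $M$ on linear forms generating the kernel of $Q^{\otimes s}\to Q$. For a complex $N$ and a linear form $y$, the module $\hh_n(N)/y\hh_n(N)$ embeds in the $n$th homology of the Koszul complex of $N$ on $y$. Repeated use of Nakayama's lemma therefore gives $\hh_n(M)=0$ for $n>0$. The K\"unneth formula finishes the proof.
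\end{proof}

Here is the precise form of Theorem \ref{thm3}.

\begin{theorem}\label{t:converse}
Let $S=Q/I$ be Koszul with $I\subseteq(Q_+)^2$, and set $\g=\pi^{\geqslant2}(S)$. There is a bijection between
\begin{enumerate}
\item families $\g_1,\dots,\g_s$ of ideals of $\g$ such that $\g=\g_1\times\dots\times\g_s$, and
\item Tor-independent families $I_1,\dots,I_s$ of homogeneous ideals with sum $I$.
\end{enumerate}
For corresponding families, each $Q/I_i$ is Koszul, and $\pi(S)\to\pi(Q/I_i)$ is surjective with kernel $\prod_{j\neq i}\g_j$.
\end{theorem}

\begin{proof}
Set $L=\pi(S)$ and start with a family as in (1). We claim that each $\g_i$ is an ideal of $L$. Take homogeneous elements $x\in L^1$, $a\in\g_i$ and $b\in\g_j$, with $j\ne i$. Let $a'$ be the component of $[x,a]$ in $\g_j$. In the equality
\[
0=[x,[a,b]]=[a',b]\pm[a,[x,b]]
\]
the first term on the right lies in $\g_j$ and the second in $\g_i$. Hence $[a',b]=0$ for all such $b$, and $a'$ is central in $\g$. Its degree is at least three, so $a'=0$ by Theorem \ref{t:radical}. This proves the claim.

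Set $L_i=L/\prod_{j\neq i}\g_j$. Then $L$ is the fiber product of the $L_i$ over the abelian Lie algebra $L/\g$, and therefore
\[
\C(L)=\C(L_1)\otimes_Q\dots\otimes_Q\C(L_s)\,.
\]
By \eqref{e:model} and Lemma \ref{l:diagonal}, each $\C(L_i)$ is a free resolution of a quotient ring $Q/I_i$. The ideals $I_i$ are thus Tor-independent with sum $I$. By \ref{c:koszul}, the ring $Q/I_i$ is Koszul with homotopy Lie algebra $L_i$. The quotient map $L\to L_i$ is the natural one, because the two agree in degree one.

Now start with a family as in (2). The tensor product of graded minimal models of the $Q/I_i$ is a minimal model of $S$. So each of their variables has weight one more than its degree, and the $Q/I_i$ are Koszul; this is the argument of \cite[Proposition 2.10]{FGJPP}. Let $L'$ be the fiber product of the Lie algebras $\pi(Q/I_i)$ over $L/\g$. Its cochain algebra is the tensor product over $Q$ of their cochain algebras, and so resolves $S$. By \ref{c:koszul}, the natural map $L\to L'$ is an isomorphism. This decomposes $\g$ as the product of the $\pi^{\geqslant2}(Q/I_i)$.

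The constructions are mutually inverse. Indeed, the surjections $L\to L_i$ determine the $\g_i$ through their kernels, and they determine the $I_i$ through the quadrics $(L_i^2)^\vee\subseteq I$.
\end{proof}

Call a nonzero homogeneous ideal \emph{indecomposable} if it is not a sum of two nonzero Tor-independent homogeneous ideals. Part (1) below recovers L\"ofwall's theorem \cite{Lofwall94} on central elements of degree two.

\begin{corollary}\label{c:factor}
Let $S=Q/I$ be as in Theorem \ref{t:converse} and let $Z\subseteq\pi^2(S)$ be the centre of $\pi^{\geqslant2}(S)$. Let $I^\flat$ be generated by the quadrics in $I$ that annihilate $Z$.
\begin{enumerate}
\item The ring $S^\flat=Q/I^\flat$ is Koszul, and $S$ is its quotient by a regular sequence of $\dim_kZ$ quadrics.
\item The ideal $I^\flat$ is the sum of a Tor-independent family of indecomposable ideals, and this family is unique up to order.
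\end{enumerate}
\end{corollary}

\begin{proof}
Let $\g'$ be the sum of $\pi^{\geqslant3}(S)$ and a complement of $Z$ in $\pi^2(S)$. Then $\pi^{\geqslant2}(S)=\g'\times Z$. Theorem \ref{t:converse} gives Tor-independent ideals $I^\flat$ and $I''$ with sum $I$, such that $\pi^{\geqslant2}(S^\flat)\cong\g'$ and $\pi^{\geqslant2}(Q/I'')\cong Z$. The minimal model of $Q/I''$ is thus a Koszul complex on $\dim_kZ$ quadrics. It remains acyclic after tensoring with $S^\flat$, which proves (1).

Each nonzero direct factor of $\g'$ corresponds to a nonzero ideal generated by quadrics, so it is nonzero in degree two. Hence $\g'$ is a finite product of indecomposable factors. By Theorem \ref{t:converse}, applied to $S^\flat$ and to its factors, it remains to show that these are unique.

Suppose $\g'=\fa\times\fa'=\mathfrak b\times\mathfrak b'$, and write $a\in\fa$ as $b+b'$ with $b\in\mathfrak b$ and $b'\in\mathfrak b'$. For $a'\in\fa'$ the elements $[b,a']\in\mathfrak b$ and $[b',a']\in\mathfrak b'$ have sum zero, so both vanish. As $\g'$ has no centre, the centralizer of $\fa'$ is $\fa$, and so $b,b'\in\fa$. Thus $\fa=(\fa\cap\mathfrak b)\times(\fa\cap\mathfrak b')$. An indecomposable factor therefore lies in one factor of any other decomposition, and uniqueness follows.
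\end{proof}

\begin{chunk}\label{c:flat}
Let $(R,\m,k)\to(T,\mathfrak n,\ell)$ be a flat local homomorphism with closed fiber $F=T/\m T$. Avramov constructed an exact sequence
\[
\cdots\to\pi^n(F)\to\pi^n(T)\to\pi^n(R)\otimes_k\ell\to\pi^{n+1}(F)\to\cdots
\]
beginning with $0\to\pi^1(F)$, in which the connecting maps take values in the centre of $\pi(F)$; see \cite{Flat,Asterisque} and \cite{Jacobsson}. The problem of whether these maps vanish for all $n\geqslant2$ goes back to that work and to Andr\'e \cite{Andre}.
\end{chunk}

\begin{corollary}\label{c:additive}
In the setting of \ref{c:flat}, suppose $F$ is Koszul, or more generally satisfies \eqref{star}. Then $\ve_n(T)=\ve_n(R)+\ve_n(F)$ for all $n\geqslant3$, and
\[
\Po^T_\ell(t)=(1-t)^{\edim R+\edim F-\edim T}\cdot\Po^R_k(t)\cdot\Po^F_\ell(t)\,.
\]
\end{corollary}

\begin{proof}
The images of the connecting maps form an abelian ideal of $\pi^{\geqslant2}(F)$, so only the first map can be nonzero. Its rank is $d=\edim R+\edim F-\edim T$. Hence $\ve_n(R)+\ve_n(F)-\ve_n(T)$ equals $d$ for $n=1,2$ and is zero otherwise. Now apply \eqref{e:dev}.
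\end{proof}

We close with the case that is not covered here.

\begin{question}\label{question}
In Notation \ref{n:square}, is $\delta^n=0$ for all $n\geqslant2$, with no hypothesis on $S$?
\end{question}

A positive answer would settle the problem in \ref{c:flat} in characteristic zero, for maps that induce an isomorphism of residue fields. Indeed, after completion $T$ is a quotient of a power series ring $R[[z_1,\dots,z_s]]$. Over that ring $T$ and $k[[z_1,\dots,z_s]]$ are Tor-independent, and their tensor product is $F$.

\end{document}
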